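# Scale mixture representations of α-symmetric distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random vector in $\mathbb R^d$ is α-symmetric if its characteristic function has the form $f(\|x\|_\alpha)$. For $\alpha=2$ (Schoenberg, 1938) and $\alpha=1$ (Cambanis, Keener and Simons, 1983), all such vectors are scale mixtures of a single one. This paper determines every pair $(d,\alpha)$ for which a representation of this kind exists. It exists for $d=2$ and all $\alpha>2$, where the admissible $f$ are exactly the scale mixtures of an explicit function. For $0<\alpha<2$, $\alpha\neq1$, it exists in no dimension $d\ge2$, and neither does any other mixture representation with a unique mixing measure. Both results follow from a geometric criterion valid for all finite-dimensional subspaces of $L_p$, $0<p\le 2$. The criterion is checked by trading powers of a Dirichlet vector for independent powers of Gamma variables. The same device extends Gneiting's Pólya-type criterion from $\alpha=1$ to all $\alpha\in[1,2]$.

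## 1. Introduction

Elliptical and symmetric stable models owe much of their usefulness to one property: all linear combinations of their components have the same law up to scale. Eaton [5] showed that a symmetric random vector has this property exactly when its characteristic function is of the form $f\circ\gamma$, and he asked for a description of all such vectors. Here $\gamma$ is a *gauge*, i.e., a continuous function on $\mathbb R^d$ that is positive outside the origin and satisfies $\gamma(tx)=|t|\gamma(x)$.

Let $\Phi(\gamma)$ be the set of functions $f$ on $[0,\infty)$ for which $f\circ\gamma$ is a characteristic function. The most studied case is
$$\gamma(x)=\|x\|_\alpha=(|x_1|^\alpha+\dots+|x_d|^\alpha)^{1/\alpha}.$$
The class is then denoted $\Phi_d(\alpha)$ and the corresponding vectors are called α-symmetric [4]. For $d\ge2$, it contains non-constant functions if and only if $\alpha\le2$ or $d=2$. The necessity is due to Misiewicz, Lisitsky and Zastavnyi; see [10, 18].

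Since $\Phi(\gamma)$ is closed under scale mixing, the natural way to describe it is through a *primitive*. This is a function $\omega\in\Phi(\gamma)$ such that every $f\in\Phi(\gamma)$ can be written
$$f(t)=\mathrm E\,\omega(Rt),\qquad t\ge0,$$
for some random variable $R\ge0$.

Two primitives are classical. Let $U$ be uniform on the Euclidean unit sphere, and let $D$ be an independent Dirichlet vector with parameters $(1/2,\dots,1/2)$. Schoenberg [16] proved that the 2-symmetric vectors are the scale mixtures of $U$. Cambanis, Keener and Simons [4] proved that the 1-symmetric vectors are the scale mixtures of
$$\big(U_1/\sqrt{D_1},\dots,U_d/\sqrt{D_d}\big).\tag{1}$$
For infinite sequences and $\alpha\le2$, the function $\exp(-t^\alpha)$ is a primitive [3]. In finite dimensions, Richards [13], Gneiting [7] and Zastavnyi [19] obtained partial results for other exponents; see [10] for the history. To our knowledge, apart from $\Phi_2(\infty)=\Phi_2(1)$, no other non-trivial class $\Phi_d(\alpha)$ with $d\ge2$ has been determined, and it was not known whether any of them has a primitive.

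In this article, we settle the existence question for all $d$ and $\alpha$, and we determine $\Phi_2(\alpha)$ for all $\alpha>2$. We also prove that $\Phi_d(1)\subset\Phi_d(\alpha)$ for $1\le\alpha\le2$. This extends to the whole interval the answer that Gneiting [7] gave, for $\alpha=1$, to a question of Richards on criteria of Pólya type.

The method is adapted from the work of Belzile and Nešlehová [1] on Liouville copulas. They read the extremal behavior of a scale mixture of a Dirichlet vector off its two factors. They then make the resulting powers of Dirichlet components tractable by inserting a Gamma radial variable, which renders the components independent. Here this is applied on the Fourier side, to the cone measure of the $\ell_\alpha$-sphere. The Gamma radial variable exposes an obstruction in the extreme tails when $1<\alpha<2$. A Beta radial variable reduces the case $\alpha>2$ to a question of unimodality.

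Section 2 introduces the cone measure and its minimal directions, and Section 3 relates these to primitives. The α-symmetric classes are treated in Section 4 and compared with one another in Section 5. Section 6 contains a discussion. The longer proofs are given in the Appendices.

Throughout, $d\ge2$, $|\cdot|$ is the Euclidean norm and $e_1,\dots,e_d$ is the standard basis. A scale mixture of $X$ is a vector distributed as $RX$ with $R\ge0$ independent of $X$. Scale factors in distributional identities are always independent of what they multiply. $\mathsf{Ga}(a)$ is the Gamma law with shape $a$ and unit scale. The letters $c$ and $C$ denote positive constants that may change between occurrences.

## 2. The cone measure and its projections

We first record two standard facts about scale mixtures.

**Lemma 1.**

(a) *Let $R>0$ satisfy $\mathrm ER^\varepsilon<\infty$ for some $\varepsilon>0$. If $m$ is a finite signed measure on $\mathbb R$ with $\int\Pr(tR\in\cdot)\,m(dt)=0$, then $m=0$. In particular, $RX\overset d=RX'$ implies $X\overset d=X'$ for real random variables $X,X'$.*

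(b) *The scale mixtures of a fixed random vector form a weakly closed set.*

*Proof.* (a) The function $z\mapsto\mathrm ER^z$ is analytic for $0<\operatorname{Re}z<\varepsilon$ and continuous up to the imaginary axis. By the reflection principle it vanishes on no segment of that axis. The Mellin transforms of the restrictions of $m$ to the two half-lines therefore vanish on a dense subset of the axis, and hence on all of it. Clearly $m\{0\}=0$ as well.

(b) If $R_nX$ converges in law and $\Pr(X\ne0)>0$, then $(R_n)$ is tight. Pass to a subsequence. ∎

The *cone vector* $S$ of a gauge $\gamma$ is the random point of $\{\gamma=1\}$ defined by the polar formula
$$\int_{\mathbb R^d}h(x)\,dx=c\int_0^\infty r^{d-1}\,\mathrm Eh(rS)\,dr.$$
If $f\circ\gamma$ is integrable, its inverse Fourier transform is therefore
$$w(x)=c\,\mathrm EF(\langle x,S\rangle),\qquad F(u)=\int_0^\infty r^{d-1}f(r)\cos(ru)\,dr.\tag{2}$$
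This is the Radon transform point of view of [13].

When $\gamma=\|\cdot\|_\alpha$, one has
$$S=(\varepsilon_1D_1^{1/\alpha},\dots,\varepsilon_dD_d^{1/\alpha}),$$
where $D$ is Dirichlet with parameters $(1/\alpha,\dots,1/\alpha)$ and the $\varepsilon_i$ are independent random signs. If $G\sim\mathsf{Ga}(d/\alpha)$ is independent of $S$, then
$$V=(\alpha G)^{1/\alpha}S\tag{3}$$
has independent components with density proportional to $\exp(-|v|^\alpha/\alpha)$ [15]. Up to the signs, this is the passage from Dirichlet to scaled Gamma variables in [1, Section 6.1].

**Definition 1.** A vector $\theta_*\ne0$ is a *minimal direction* of $\gamma$ if, for every $\theta\in\mathbb R^d$, there is a random variable $T_\theta\ge0$ such that
$$\langle\theta,S\rangle\overset d=T_\theta\,\langle\theta_*,S\rangle.\tag{4}$$

By Lemma 1(a), $S$ may be replaced in (4) by $RS$, for any $R>0$ with a finite moment of positive order. The variable $T_\theta$ is bounded, and it is positive when $\theta\ne0$. Its even moments are continuous in $\theta$, so its law is unique and weakly continuous in $\theta$.

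For $\alpha=2$, every direction is minimal. For $\alpha=1$, the Laplace variables $V_i$ are normal with exponentially distributed variances. Hence
$$\langle\theta,V\rangle\overset d=N\Big(2G\sum_i\theta_i^2D_i\Big)^{1/2},$$
with $N$ standard normal, and $(1,\dots,1)$ is minimal.

## 3. Existence of primitives

Call $\gamma$ a *stable gauge* if $\exp(-\gamma^p)$ is a characteristic function for some $p\in(0,2]$. Equivalently, $(\mathbb R^d,\gamma)$ embeds isometrically in $L_p$ [3]. This covers $\|\cdot\|_\alpha$ for $\alpha\le2$. It also covers every norm on $\mathbb R^2$, with $p=1$ [8].

The two results of this section are proved in Appendix A. In the first, $\Phi(\gamma)$ carries the topology of locally uniform convergence.

**Theorem 1.** *For a stable gauge $\gamma$, the following statements are equivalent.*

(a) *$\Phi(\gamma)$ has a primitive.*

(b) *$\gamma$ has a minimal direction $\theta_*$.*

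(c) *There is a Borel set $\mathcal E\subset\Phi(\gamma)$ such that each $f\in\Phi(\gamma)$ equals $\int_{\mathcal E}\omega\,m(d\omega)$ for exactly one probability measure $m$ on $\mathcal E$.*

*When they hold, the primitive $\omega$ can be chosen as follows. If $f\in\Phi(\gamma)$ and $f\circ\gamma$ is integrable, then $f(t)=\mathrm E\,\omega(Rt)$, where $R$ has density proportional to $r^{d-1}w(r\theta_*)$ and $w$ is given by (2).*

The same argument decides when one class is contained in another.

**Theorem 2.** *Let $\gamma$ and $\gamma'$ be gauges on $\mathbb R^d$ with cone vectors $S$ and $S'$, and suppose that $\gamma$ is stable. Then $\Phi(\gamma)\subset\Phi(\gamma')$ if and only if, for every $\theta$, there is a random vector $\Xi$ independent of $S$ such that $\langle\theta,S'\rangle\overset d=\langle\Xi,S\rangle$.*

## 4. The α-symmetric classes

### 4.1. Minimal directions

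Theorem 1 turns the problem into one about linear combinations of signed powers of Dirichlet components. The answer, proved in Appendix B, does not depend on $d$.

**Theorem 3.** *Let $0<\alpha<\infty$. The gauge $\|\cdot\|_\alpha$ on $\mathbb R^d$ has a minimal direction if and only if $\alpha=1$ or $\alpha\ge2$. When $\alpha\ge2$, the direction $e_1$ is minimal.*

Together with Theorem 1, this gives the full classification.

**Corollary 1.** *Suppose that $\Phi_d(\alpha)$ is non-trivial, i.e., $\alpha\le2$ or $d=2$.*

(a) *If $\alpha=1$ or $\alpha\ge2$, then $\Phi_d(\alpha)$ has a primitive.*

(b) *If $0<\alpha<2$ and $\alpha\ne1$, then $\Phi_d(\alpha)$ has no primitive. Nor does it have any representation as in Theorem 1(c).*

**Remark 1.** For $\alpha\ge2$, Theorem 3 says that every linear combination of the independent variables $V_i$ is a scale mixture of $V_1$. Thus the law with density proportional to $\exp(-|v|^\alpha)$ is weakly stable in the sense of [11].

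By Lyapunov's inequality for $T_\theta$, there is also a consequence for a vector $X$ uniform on the unit ball of $\|\cdot\|_\alpha$. For $0<r<s$, the ratio of the $L_s$-norm of $\langle\theta,X\rangle$ to its $L_r$-norm is smallest at $\theta=e_1$. Sharp comparisons with the second moment were obtained in [6].

### 4.2. The bivariate case

When $d=2$ and $\alpha\ge2$, the primitive can be computed. Set $\omega_\alpha(0)=1$ and, for $t>0$, define the improper integral
$$\omega_\alpha(t)=\frac2\pi\int_1^\infty\frac{\sin(tu)}{(u^\alpha-1)^{1/\alpha}}\,du.\tag{5}$$
The following characterization is also proved in Appendix B.

**Theorem 4.** *Let $2\le\alpha<\infty$. Then $f\in\Phi_2(\alpha)$ if and only if*
$$f(t)=\int_{[0,\infty)}\omega_\alpha(rt)\,m(dr),\qquad t\ge0,$$
*for a probability measure $m$, which is then unique.*

For $\alpha=2$, formula (5) is the Mehler–Sonine integral for the Bessel function $J_0$, and Schoenberg's theorem is recovered. As $\alpha\to\infty$, it tends to $(2/\pi)\int_t^\infty u^{-1}\sin u\,du$, the primitive of $\Phi_2(\infty)=\Phi_2(1)$ found in [4].

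## 5. Stochastic representation and inclusions

Although there is no primitive for $1<\alpha<2$, there is an explicit family of α-symmetric vectors joining (1) to $U$. It rests on a variant of Kanter's factorization of positive stable laws [9], in which the exponential variable is replaced by a $\mathsf{Ga}(1/2)$ variable. The proofs for this section are in Appendix C.

**Theorem 5.** *Let $1\le\alpha\le2$ and $\kappa=2/\alpha-1$.*

(a) *There is a positive random variable $B$ with*
$$\mathrm EB^s=\frac{\Gamma(1/2)\,\Gamma\{1+(1+\kappa)s\}}{\Gamma(1+s)\,\Gamma(1/2+\kappa s)},\qquad s\ge0.$$
*Let $U$ and $D$ be as in (1), and let $B_1,\dots,B_d$ be copies of $B$, all independent. Then the vector with components $X_i=U_i(D_i^\kappa B_i)^{-1/2}$ is α-symmetric.*

(b) *$\Phi_d(1)\subset\Phi_d(\alpha)$.*

Gneiting [7] proved that the conditions in the next statement imply $f\in\Phi_d(1)$; see also Berens and Xu [2]. The corollary is therefore immediate from part (b).

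**Corollary 2.** *Let $f$ be continuous with $f(0)=1$ and $f(\infty)=0$, and suppose that $f^{(2d-2)}$ exists and is convex on $(0,\infty)$. Then $f\in\Phi_d(\alpha)$ for every $\alpha\in[1,2]$. In particular, $(1-\|x\|_\alpha)_+^{2d-1}$ is positive definite on $\mathbb R^d$.*

Related results on truncated powers of norms, notably in the plane, are in [19]. The corollary fails for $\alpha<1$, because $e^{-t}\in\Phi(\gamma)$ forces $\gamma$ to be convex.

For infinite sequences, the classes increase with $\alpha\in(0,2]$, by [3]. Theorem 5(b) might suggest that the same holds in finite dimensions, but it does not.

**Proposition 1.** *If $0<\alpha<1$ and $\alpha<\alpha'<\infty$, then $\Phi_d(\alpha)\not\subset\Phi_d(\alpha')$.*

## 6. Discussion

We have identified all pairs $(d,\alpha)$ for which the α-symmetric laws are the scale mixtures of one law. Besides the two classical exponents, the only non-trivial cases are $d=2$, $\alpha>2$. The classes $\Phi_d(\alpha)$ are thus known explicitly for all $d$ and all $\alpha\ge2$.

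For $0<\alpha<2$, $\alpha\ne1$, the answer is negative, and we have not described the extreme points of $\Phi_d(\alpha)$. Corollary 1 shows that a representation in terms of them cannot be unique.

Two questions about inclusions also remain open here. The first is whether $\Phi_d(\alpha)$ increases with $\alpha$ on $[1,2]$. The second is whether Theorem 5(b) holds for every $d$-dimensional subspace of $L_1$. Theorem 2 reduces both to questions about one-dimensional projections of cone measures.

## Appendix A: Proofs from Section 3

If $\exp(-\gamma^p)$ is a characteristic function, the same holds for all smaller $p$, by subordination. Fix $p\in(0,1]$ such that $\exp(-\gamma^{2p})$ is a characteristic function, and let $Z$ have characteristic function $\exp(-\gamma^p)$.

Let $H=G^{1/p}S$ with $G\sim\mathsf{Ga}(d/p)$, so that $H$ has density proportional to $\exp(-\gamma^p)$. Let $q$ be the characteristic function of $H$. Then $q(0)=1$, $q$ vanishes at infinity, and $q$ is proportional to the density of $Z$.

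**Lemma 2.** *The function $q$ is positive and non-increasing along rays. For each $\varepsilon>0$, there is $\lambda\in(0,1)$ such that $q(x)\le\varepsilon q(\lambda x)$ for all sufficiently large $|x|$.*

*Proof.* We use the LePage series [14]. Write $\gamma(x)^p=c\,\mathrm E|\langle x,\eta\rangle|^p$ with $|\eta|=1$. Let $u_1<u_2<\cdots$ be a unit Poisson process on $(0,\infty)$, and let $\eta_j$ be independent copies of $\eta$. For a suitable $c_0>0$, the matrix
$$\Sigma=c_0\sum_ju_j^{-2/p}\eta_j\eta_j^\top$$
satisfies $\mathrm E\exp(-y^\top\Sigma y/2)=\exp\{-\gamma(y)^p\}$.

Since $(\det\Sigma)^{-1/2}=c\int\exp(-y^\top\Sigma y/2)\,dy$, Minkowski's inequality gives $\mathrm E(\det\Sigma)^{-1}<\infty$. By Fourier inversion,
$$q(x)=c\,\mathrm E\varphi(\Sigma,x),\qquad\varphi(\Sigma,x)=(\det\Sigma)^{-1/2}\exp(-x^\top\Sigma^{-1}x/2).$$
This proves the first claim.

Fix $M>1$, and put $\lambda=M^{-1/p}$ and $\tau(u)=\min(Mu,\,u+1-1/M)$. Define $\Sigma'$ like $\Sigma$, with $\tau(u_j)$ in place of $u_j$. As $u\le\tau(u)\le Mu$, we have $\lambda^2\Sigma\le\Sigma'\le\Sigma$. Hence $\varphi(\Sigma,x)\le\varphi(\Sigma',\lambda x)$.

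The points $\tau(u_j)$ form a Poisson process with intensity $1/M$ on $(0,1]$ and $1$ on $(1,\infty)$. Its law has density $e^{1-1/M}M^{-K}$ with respect to that of the unit process, where $K$ is the number of points in $(0,1]$. The event $u_1\le1/M$ means that the new process has $K\ge1$. Therefore
$$\mathrm E\{\varphi(\Sigma,x);\,u_1\le1/M\}\le(e/M)\,\mathrm E\varphi(\Sigma,\lambda x).$$

On the event $u_1>1/M$, the trace of $\Sigma$ equals $c_0\sum_{u_j>1/M}u_j^{-2/p}$, a variable with finite moments of all orders. For every $k$,
$$\varphi(\Sigma,x)\le C_k(\det\Sigma)^{-1/2}(\operatorname{tr}\Sigma)^k|x|^{-2k}.$$
By the Cauchy–Schwarz inequality, $\mathrm E\{\varphi(\Sigma,x);\,u_1>1/M\}=O(|x|^{-2k})$.

Finally, $Z\overset d=A^{1/(2p)}Z'$, where $Z'$ has characteristic function $\exp(-\gamma^{2p})$ and $A$ has density proportional to $a^{-3/2}e^{-1/(4a)}$. The density of $Z'$ is bounded below near the origin, so $q(x)\ge c|x|^{-d-p}$ for $|x|\ge1$.

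The three estimates give $\limsup_{|x|\to\infty}q(x)/q(\lambda x)\le e/M$, and $M$ is arbitrary. ∎

**Lemma 3.** *Let $\psi$ be a bounded function on $(0,\infty)$. Suppose that, for all finite families of reals $c_j$ and $\lambda_j>0$,*
$$\sum_jc_jq(\lambda_jx)\ge0\ \text{ for all }x\quad\Longrightarrow\quad\sum_jc_j\psi(\lambda_j)\ge0.\tag{A.1}$$
*Then $\psi(\lambda)=\int q(\lambda\xi)\,\nu(d\xi)$ for a finite measure $\nu\ge0$ on $\mathbb R^d$.*

*Proof.* Let $\mathcal V\subset C_0(\mathbb R^d)$ be the span of the functions $q(\lambda\,\cdot)$. By (A.1), the rule $\Lambda\{q(\lambda\,\cdot)\}=\psi(\lambda)$ defines a positive linear functional on $\mathcal V$.

Take $v\in\mathcal V$ and $\delta>\sup v\ge0$. By monotonicity along rays, $|v|\le Cq(\lambda_0\,\cdot)$ for some $\lambda_0$. Lemma 2 then yields $\lambda_1$ and $r_0$ such that $v(x)\le\delta q(\lambda x)$ whenever $|x|\ge r_0$ and $\lambda\le\lambda_1$. Choose such a $\lambda$ so small that $q(\lambda x)\ge1/2$ for $|x|\le r_0$. Then $v\le2\delta q(\lambda\,\cdot)$ everywhere. It follows that
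$$\Lambda(v)\le2(\sup\psi)(\sup v).$$
By the Hahn–Banach theorem, $\Lambda$ extends to $C_0(\mathbb R^d)$ under the same sublinear bound. The extension is positive, and the Riesz representation theorem provides $\nu$. ∎

**Proof of Theorem 1.**

*(a) implies (b).* Let $X$ have characteristic function $\omega\circ\gamma$, with $\omega$ a primitive, and write $Z\overset d=RX$. Then $R$ and $|X|$ are positive almost surely and have finite moments of order less than $p$.

We first show that $R$ has a density to which Lemma 3 applies. Suppose that $v=\sum_jc_jq(\lambda_j\,\cdot)\ge0$. The Fourier transform of $v$ is a function of $\gamma$. Hence $v(x)\,dx=\int\Pr(rX\in dx)\,m(dr)$ for a finite measure $m\ge0$. The same identity holds with the signed measure $C\sum_jc_j\lambda_j^{-d}\Pr(R/\lambda_j\in\cdot)$ in place of $m$. By Lemma 1(a), applied to $|X|$, the two measures coincide. Setting $\Psi(dr)=r^{-d}\Pr(R\in dr)$, we obtain
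$$\sum_jc_j\Psi(\lambda_jI)\ge0\tag{A.2}$$
for all relatively compact Borel sets $I\subset(0,\infty)$.

Apply this to $v=q-q(\lambda\,\cdot)$ with $\lambda>1$. On the logarithmic scale, $\Psi$ decreases under translation, so its distributional derivative is non-positive. Thus $\Psi(dr)=\psi(r)\,dr/r$ with $\psi$ non-increasing and right-continuous. Now (A.2) and right-continuity give (A.1).

To see that $\psi$ is bounded, choose $M$ with $\Pr(|X|\le M)\ge1/2$. Then
$$\psi(r)r^d/d\le\Pr(R\le r)\le2\Pr(|Z|\le Mr)\le Cr^d.$$
By Lemma 3, $\psi_0=\psi/\psi(0+)$ is the characteristic function of $W=\langle\Xi,H\rangle$, for some random vector $\Xi$ independent of $H$.

Next, we show that every projection of $H$ is a scale mixture of $W$. Condition the identity $Z\overset d=RX$ on the direction $\theta=X/|X|$, whose law has full support. The conditional density of $|Z|$ is proportional to $r^{d-1}q(r\theta)$. It also equals $r^{d-1}\mathrm E\{|X|^{-d}\psi(r/|X|)\mid\theta\}$. So for a dense set of unit vectors $\theta$, there is a measure $\nu_\theta\ge0$ with
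$$q(r\theta)=\int\psi_0(rt)\,\nu_\theta(dt)$$
for almost all $r>0$. Letting $r\downarrow0$ shows that $\nu_\theta$ is a probability measure, and by continuity the identity holds for all $r$. By Lemma 1(b) and homogeneity, for every $\theta\in\mathbb R^d$ there is $T_\theta\ge0$ with
$$\langle\theta,H\rangle\overset d=T_\theta W.$$
In particular, $0<\mathrm EW^2<\infty$.

It remains to show that $W$ is itself distributed as a projection of $H$. The functions $a(\theta)=\mathrm ET_\theta$ and $b(\theta)=\mathrm ET_\theta^2$ are continuous, and $b\ge a^2$. Because $W=\langle\Xi,H\rangle$, we have $\mathrm Ea(\Xi)=\mathrm Eb(\Xi)=1$. Hence
$$1=\mathrm Eb(\Xi)\ge\mathrm Ea(\Xi)^2\ge1,$$
which forces $a(\Xi)=b(\Xi)=1$ almost surely. So $T_{\theta_*}=1$ for some $\theta_*$. Then $W\overset d=\langle\theta_*,H\rangle$, and $\theta_*$ is minimal.

*(b) implies (a).* Let $f\in\Phi(\gamma)$ with $f\circ\gamma$ integrable. By (2) and (4), the corresponding density satisfies $w(r\theta)=\mathrm Ew(rT_\theta\theta_*)$. For measurable $h\ge0$, polar coordinates and the substitution $u=rT_\theta$ give
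$$\int h(x)w(x)\,dx=\int_0^\infty u^{d-1}w(u\theta_*)\int_{|\theta|=1}\mathrm E\{T_\theta^{-d}h(u\theta/T_\theta)\}\,d\theta\,du.$$
Taking $h=1$ shows that the measure $t^{-d}\Pr(T_\theta\in dt)\,d\theta$ is finite. Normalize it, and let $X$ be distributed as $\theta/t$ under the resulting law. Then $X$ is symmetric and does not depend on $f$. Moreover, $w$ is the density of $RX$, with $R$ as in the statement.

In particular, $Z$ is a scale mixture of $X$. Cancelling the scale factor by Lemma 1(a), we see that the law of $\langle x,X\rangle$ depends only on $\gamma(x)$. So $X$ has characteristic function $\omega\circ\gamma$ for some $\omega\in\Phi(\gamma)$.

For arbitrary $f\in\Phi(\gamma)$, apply the above to $f(t)\exp(-\varepsilon t^p)$ and let $\varepsilon\to0$. By Lemma 1(b), $\omega$ is a primitive.

*(a) implies (c).* Take $\mathcal E=\{\omega(r\,\cdot):r\ge0\}$. Uniqueness follows from Lemma 1(a), applied to $|X|$ as above.

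*(c) implies (a).* By uniqueness, every member of $\mathcal E$ is an extreme point of $\Phi(\gamma)$. Conversely, the measure representing an extreme point must be degenerate. So $\mathcal E$ is the set of extreme points. It contains the constant $1$ and is invariant under dilations.

Let $\omega_1,\omega_2\in\mathcal E$ be non-constant, and write $\omega_i(t)=\mathrm E\cos(tY_i)$ with $Y_1,Y_2\ge0$ independent. Then
$$\mathrm E\,\omega_1(tY_2)=\mathrm E\cos(tY_1Y_2)=\mathrm E\,\omega_2(tY_1).$$
By uniqueness, the random functions $\omega_1(Y_2\,\cdot)$ and $\omega_2(Y_1\,\cdot)$ have the same law. They are non-constant with positive probability, so $\omega_2$ is a dilate of $\omega_1$. Hence $\mathcal E=\{\omega_1(r\,\cdot):r\ge0\}$, and $\omega_1$ is a primitive. ∎

**Proof of Theorem 2.** Suppose that $\Phi(\gamma)\subset\Phi(\gamma')$, and let $q'$ be the characteristic function of $G^{1/p}S'$. If $\sum_jc_jq(\lambda_j\,\cdot)\ge0$, then $\sum_jc_j\lambda_j^{-d}\exp\{-(t/\lambda_j)^p\}$ is a non-negative multiple of a member of $\Phi(\gamma)$. Composing it with $\gamma'$ and taking Fourier transforms gives $\sum_jc_jq'(\lambda_j\,\cdot)\ge0$.

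Thus $\psi(\lambda)=q'(\lambda\theta)$ satisfies (A.1), and $\psi(0+)=1$. By Lemma 3,
$$G^{1/p}\langle\theta,S'\rangle\overset d=G^{1/p}\langle\Xi,S\rangle$$
for some $\Xi$. Now cancel $G^{1/p}$.

Conversely, let $f\in\Phi(\gamma)$ with $f\circ\gamma$ integrable. By (2),
$$\mathrm EF(\langle\theta,S'\rangle)=\mathrm EF(\langle\Xi,S\rangle)\ge0$$
for every $\theta$, so $f\in\Phi(\gamma')$. The general case follows by approximating $f$ with $f(t)\exp(-\varepsilon t^p)$. ∎

## Appendix B: Proofs from Section 4

In this appendix, $\rho=1/\alpha$. The exponents $\alpha=1$ and $\alpha=2$ of Theorem 3 were treated in Section 2. Three cases remain.

**Proof of Theorem 3, Case I: $0<\alpha<1$.** Put
$$m_k(\theta)=\mathrm E\langle\theta,S\rangle^{2k}\big/\mathrm ES_1^{2k}.$$
By sign symmetry, $m_k$ is a polynomial in $\theta_1^2,\dots,\theta_d^2$ with positive coefficients. Hence $m_k(\theta)\ge\sum_i\theta_i^{2k}$. The inequality is strict for $k=2$ when $\theta$ has at least two non-zero coordinates. Also,
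$$\mathrm ED_1^s=\frac{\Gamma(\rho+s)\Gamma(d\rho)}{\Gamma(\rho)\Gamma(d\rho+s)}\sim Cs^{-(d-1)\rho},\qquad s\to\infty.\tag{B.1}$$

Suppose that $\max_i|\theta_i|=1$ and that exactly $n$ coordinates attain this maximum. We claim that
$$\lim_{k\to\infty}m_k(\theta)=n.\tag{B.2}$$
Only the upper bound needs proof. We have $|\langle\theta,S\rangle|\le\sum_i|\theta_i|D_i^\rho$. As $\rho>1$, this sum is less than $1$ on the simplex except at $n$ of its vertices. Fix $\varepsilon\in(0,1)$. In a sufficiently small neighborhood of the $i$th vertex, the sum is at most
$$D_i^\rho+(1-D_i)^\rho\le D_i^{(1-\varepsilon)\rho}.$$
Hence, for some $\delta<1$,
$$\mathrm E\langle\theta,S\rangle^{2k}\le n\,\mathrm ED_1^{2k(1-\varepsilon)\rho}+\delta^k.$$
Divide by $\mathrm ED_1^{2k\rho}$, use (B.1) and let $\varepsilon\to0$. This proves (B.2).

Now let $\theta_*$ be minimal, normalized as above, with $n$ maximal coordinates. Then $\mathrm ET_{e_1}^{2k}=1/m_k(\theta_*)\to1/n$. So $T_{e_1}\le1$, its moments are non-increasing, and $m_2(\theta_*)\le n$. It follows that $\theta_*=\pm e_i$ for some $i$.

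But then $\mathrm ET_{e_1+e_2}^{2k}=m_k(e_1+e_2)\to2$. This is impossible, since the even moments of a random variable either tend to infinity or are all at most $1$.

**Case II: $1<\alpha<2$.** Let $\beta=\alpha/(\alpha-1)>2$ and $L(y)=\mathrm Ee^{yV_1}$, with $V$ as in (3). For $y>0$,
$$L(y)=c\,y^{\beta-1}\int_{\mathbb R}\exp\{-y^\beta h(u)\}\,du,\qquad h(u)=|u|^\alpha/\alpha-u.$$
The unique minimum of $h$ is $h(1)=-1/\beta$. Laplace's method gives, as $y\to\infty$,
$$L(y)=C_0\,y^{\beta/2-1}e^{y^\beta/\beta}\{1+ay^{-\beta}+O(y^{-2\beta})\},$$
where
$$a=\frac{5h'''(1)^2}{24h''(1)^3}-\frac{h''''(1)}{8h''(1)^2}=\frac{(\alpha-2)(2\alpha-1)}{24(\alpha-1)}<0.$$

Normalize all directions by $\|\theta\|_\beta=1$, and put $w_i=|\theta_i|^\beta$. Let $J=\{i:w_i>0\}$ and $n=|J|$. By independence, $L_\theta(y)=\mathrm Ee^{y\langle\theta,V\rangle}$ satisfies
$$L_\theta(y)=\big(C_0y^{\beta/2-1}\big)^ne^{y^\beta/\beta}\prod_{i\in J}w_i^{1/2-1/\beta}\,\Big\{1+ay^{-\beta}\sum_{i\in J}\frac1{w_i}+O(y^{-2\beta})\Big\}.\tag{B.3}$$

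Suppose that $\theta_*$ is minimal. Both sides of (4) have upper endpoint $1$, and so does $\langle\theta_*,S\rangle$. Hence $T_\theta\le1$. Consider
$$Q_\theta(y)=\frac{L_\theta(y)}{L_{\theta_*}(y)}=\mathrm E\,\frac{L_{\theta_*}(T_\theta y)}{L_{\theta_*}(y)}.$$
The function $L_{\theta_*}$ increases on $[0,\infty)$, and $L_{\theta_*}(ty)/L_{\theta_*}(y)\to0$ for $0\le t<1$. Therefore
$$\lim_{y'\to\infty}Q_\theta(y')=\Pr(T_\theta=1)\le Q_\theta(y)\le1\qquad\text{for all }y>0.\tag{B.4}$$

First take $\theta$ with all $w_i=1/d$. By (B.3), the bound $Q_\theta\le1$ forces all weights of $\theta_*$ to be positive, with product at least $d^{-d}$. By the arithmetic–geometric mean inequality, they all equal $1/d$.

Now take $\theta$ with positive weights that are not all equal. Then $\sum_i1/w_i>d^2$, and (B.3) gives
$$Q_\theta(y)=c\,\Big\{1+a\Big(\sum_i\frac1{w_i}-d^2\Big)y^{-\beta}+O(y^{-2\beta})\Big\}.$$
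Since $a<0$, the function $Q_\theta$ eventually lies strictly below its limit. This contradicts (B.4).

**Case III: $\alpha>2$.** It suffices to treat $d=2$. Indeed, that case shows that every $\theta_1V_1+\theta_2V_2$ is a scale mixture of $V_1$. Longer sums follow by induction, conditioning on the scale factor. By symmetry and homogeneity, we may take $\theta=(1,b)$ with $0<b\le1$.

Let $W=(W_1,W_2)$ have density proportional to $(1-|w_1|^\alpha-|w_2|^\alpha)^{-\rho}$ on the open unit ball. Then $W=RS$ with $R^\alpha$ Beta distributed, and $W_1$ is uniform on $(-1,1)$. By Khinchine's theorem, a symmetric law whose density is non-increasing on $(0,\infty)$ is a scale mixture of $W_1$. The density of $W_1+bW_2$ is proportional to
$$P(x)=\int\big(1-|x-bv|^\alpha-|v|^\alpha\big)^{-\rho}\,dv,$$
where the integral runs over the interval $I_x$ on which the bracket is positive. This interval is non-empty for $0\le x<x_0$, where $x_0>1$, and empty for $x\ge x_0$. We must show that $P$ is non-increasing on $(0,x_0)$.

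*Step 1: continuity, and the range $1\le x<x_0$.* Let $v_0$ and $r$ be the midpoint and half-length of $I_x$. Put $c_1=v_0/r$ and $c_2=(x/b-v_0)/r$. The substitution $v=v_0+rs$ gives
$$P(x)=\int_{-1}^1\Delta_x(s)^{-\rho}\,ds,\qquad\Delta_x(s)=r^{-\alpha}-|c_1+s|^\alpha-b^\alpha|c_2-s|^\alpha.$$
The function $\Delta_x$ is concave and vanishes at $\pm1$, so $\Delta_x(s)\ge\Delta_x(0)(1-|s|)$. By dominated convergence, $P$ is continuous on $[0,x_0)$.

For $x\ge1$, both $v$ and $x-bv$ are positive on $I_x$, so $c_1,c_2\ge1$. The equation $\Delta_x(1)=\Delta_x(-1)$ reads
$$\sigma(c_1)=b^\alpha\sigma(c_2),\qquad\sigma(u)=(u+1)^\alpha-(u-1)^\alpha,$$
and $\sigma$ is strictly increasing. The unit ball is convex and symmetric, so $r$ is non-increasing in $x$. Thus $c_1+c_2=x/(br)$ increases with $x$, and hence so do both $c_1$ and $c_2$. As $\alpha>2$,
$$-\Delta_x''(s)=\alpha(\alpha-1)\{(c_1+s)^{\alpha-2}+b^\alpha(c_2-s)^{\alpha-2}\}$$
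increases with $x$. For $1\le x<x'<x_0$, the difference $\Delta_{x'}-\Delta_x$ is therefore concave. It vanishes at $\pm1$, so it is non-negative, and $P(x')\le P(x)$.

*Step 2: a formula for $P'$ when $0<x<1$.* For $|z|<1$, put
$$l(z)=(1-|z|^\alpha)^\rho,\qquad\phi(z)=z|z|^{\alpha-2},\qquad\tau=\frac{z-x}{l(z)}.$$
Since $\partial\tau/\partial z=\{1-x\phi(z)\}/l(z)^{\alpha+1}>0$, this defines a $C^2$ function $z(x,\tau)$ on $(0,1)\times\mathbb R$. Substituting first $z=x-bv$ and then $\tau=bs$, we get
$$P(x)=\int_{-1}^1(1-|s|^\alpha)^{-\rho}\,\frac{\partial_\tau z}{l(z)}\Big|_{\tau=bs}\,ds.$$
Equality of mixed derivatives gives $\partial_x\{\partial_\tau z/l(z)\}=\partial_\tau m$, where
$$m=\frac{\partial_xz}{l(z)}=\frac{l(z)^{\alpha-1}}{1-x\phi(z)}.$$
Fix $x$, and regard $z$ and $m$ as functions of $\tau$. Then
$$P'(x)=-\frac1b\int_0^1(1-s^\alpha)^{-\rho}g'(s)\,ds,\qquad g(s)=m(-bs)-m(bs).\tag{B.5}$$

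*Step 3: the function $s^{\alpha-1}g(s)$ is non-decreasing.* Let
$$\mu(\tau)=|\tau|^{\alpha-1}m(\tau)=\frac{|z-x|^{\alpha-1}}{1-x\phi(z)}.$$
For $\tau\ne0$, differentiation gives
$$\frac{d\log\mu}{dz}=\frac{(\alpha-1)(1-x^2|z|^{\alpha-2})}{(z-x)\{1-x\phi(z)\}},\qquad\frac{d\log|\tau|}{dz}=\frac{1-x\phi(z)}{(z-x)\,l(z)^\alpha}.$$
Expanding both sides, one checks that
$$\{1-x\phi(z)\}^2=(1-x^2|z|^{\alpha-2})\,l(z)^\alpha+|z|^{\alpha-2}(z-x)^2.$$
Consequently,
$$\frac{d\log\mu}{d\log|\tau|}=\frac{\alpha-1}{1+\tau^2k(|z|)},\qquad k(u)=\frac{\{u/l(u)\}^{\alpha-2}}{1-x^2u^{\alpha-2}}.\tag{B.6}$$
Because $\alpha>2$, the function $k$ is non-negative and increasing on $[0,1)$.

Let $\tau>0$ and $z_+=z(\tau)$. Then $(-z_+-x)/l(z_+)<-\tau$, so $-z_+<z(-\tau)<z_+$. By (B.6), both $\mu(\tau)$ and $\mu(-\tau)/\mu(\tau)$ are non-decreasing for $\tau>0$. The ratio equals $m(-\tau)/m(\tau)$, which tends to $1$ as $\tau\downarrow0$. Thus
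$$\mu(-\tau)-\mu(\tau)=\mu(\tau)\Big\{\frac{\mu(-\tau)}{\mu(\tau)}-1\Big\}$$
is a product of non-negative, non-decreasing functions. Taking $\tau=bs$ proves the claim.

*Step 4: conclusion.* The function $g$ is $C^1$ and $g(0)=0$. By Step 3, $s^{\alpha-1}g(s)\le g(1)$ on $[0,1]$. Integration by parts gives
$$\begin{aligned}\int_0^1(1-s^\alpha)^{-\rho}g'(s)\,ds&=g(1)+\int_0^1\frac{s^{\alpha-1}\{g(1)-g(s)\}}{(1-s^\alpha)^{1+\rho}}\,ds\\&\ge g(1)\Big\{1-\int_0^1\frac{1-s^{\alpha-1}}{(1-s^\alpha)^{1+\rho}}\,ds\Big\}=0.\end{aligned}$$
The last equality holds because the final integrand is the derivative of $(s-1)(1-s^\alpha)^{-\rho}$. By (B.5), $P'\le0$ on $(0,1)$. Together with Step 1, this completes the proof. ∎

**Proof of Theorem 4.** By Theorems 1 and 3, $\Phi_2(\alpha)$ has a primitive $\omega$ associated with $\theta_*=e_1$, and mixing measures are unique. It remains to show that $\omega=\omega_\alpha$.

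The function $(u^\alpha-1)^{-\rho}-1/u$ is integrable on $(1,\infty)$. Hence the partial integrals in (5) are bounded, uniformly in $t$ and in the upper limit. For the same reason, $\omega_\alpha$ is continuous and $\omega_\alpha(0+)=1$.

Apply Theorem 1 to $f(t)=e^{-t}$, which belongs to $\Phi_2(\alpha)$ by [8]. Then $e^{-t}=\mathrm E\,\omega(Rt)$, where $R$ has density proportional to $r\,w(re_1)$. Put
$$h(u)=\exp(-u^\rho),\qquad A(x)=\int_{\mathbb R}h(|x|^\alpha+|y|^\alpha)\,dy.$$
The function $r\mapsto w(re_1)$ is a multiple of the Fourier transform of $A$. Inversion and differentiation give $-A'(x)=c\,\mathrm E\sin(Rx)$.

On the other hand, for $t>0$, the substitutions $u=x^\alpha-t^\alpha$ and $v=|y|^\alpha$ give
$$\begin{aligned}-\int_t^\infty\frac{A'(x)\,dx}{(x^\alpha-t^\alpha)^\rho}&=-2\rho\int_0^\infty\!\!\int_0^\infty h'(t^\alpha+u+v)\,u^{-\rho}v^{\rho-1}\,du\,dv\\&=2\rho\,\Gamma(\rho)\Gamma(1-\rho)\,e^{-t}.\end{aligned}$$
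Rescale $x$ by $t$ on the left and apply bounded convergence to the partial integrals. This yields $e^{-t}=c_0\,\mathrm E\,\omega_\alpha(Rt)$ for a constant $c_0$. Thus $\mathrm E(\omega-c_0\omega_\alpha)(Rt)=0$ for all $t>0$.

A standard Cauchy variable is distributed as $RY$, where $Y$ has characteristic function $\omega(|\cdot|)$. So $\mathrm ER^{is}\,\mathrm E|Y|^{is}=1/\cosh(\pi s/2)$, and the density of $\log R$ has a Fourier transform without real zeros. By Wiener's theorem [17], its translates span a dense subspace of $L_1(\mathbb R)$. Hence the bounded continuous function $\omega-c_0\omega_\alpha$ vanishes. Letting $t\to0$ gives $c_0=1$. ∎

## Appendix C: Proofs from Section 5

We use the classical construction of laws with moments of Gamma type from Malmstén's formula [12]. For $a,b>0$ and $s\ge0$,
$$\log\frac{\Gamma(b+as)}{\Gamma(b)}=as\frac{\Gamma'(b)}{\Gamma(b)}+\int_0^\infty(e^{-st}-1+st)\,h_b(a)\,\frac{dt}t,\qquad h_b(a)=\sum_{j\ge0}e^{-(b+j)t/a}.$$
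The dependence of $h_b$ on $t$ is suppressed, and $h_b(0)=0$.

Consider a ratio of products of factors $\Gamma(b+as)/\Gamma(b)$. If the corresponding signed sum of the $h_b(a)$ is non-negative for all $t>0$, the Lévy–Khinchine formula shows that the ratio equals $\mathrm EY^s$ for some positive random variable $Y$.

**Lemma 4.** *For fixed $t>0$, the function $h_1$ is convex, and $h_{1/2}(a)=h_1(2a)-h_1(a)$. Moreover, $h_{d/2}'\le h_1'$ for every integer $d\ge2$.*

*Proof.* With $u=t/a$,
$$h_b'(a)=\frac{u^2}t\sum_{j\ge0}(b+j)e^{-(b+j)u}.$$
In particular, $h_1'(a)=t^{-1}\{(u/2)/\sinh(u/2)\}^2$, which increases with $a$. The identity for $h_{1/2}$ follows by separating even and odd terms in $h_1(2a)$.

Since $h_{b+1}'\le h_b'$, it remains to compare $h_{3/2}'$ with $h_1'$. With $z=e^{-u/2}$,
$$\frac t{u^2}\,(h_1'-h_{3/2}')=\frac12\sum_{n\ge2}n(-z)^n=\frac z2\Big\{1-\frac1{(1+z)^2}\Big\}\ge0.\qquad∎$$

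**Proof of Theorem 5.** (a) Since $0\le\kappa\le1$, Lemma 4 gives
$$h_1(1+\kappa)-h_1(1)\ge h_1(2\kappa)-h_1(\kappa)=h_{1/2}(\kappa).$$
Hence $B$ exists.

Let $A$ have Laplace transform $\exp(-u^{\alpha/2})$. Then $\mathrm EA^{-s}=\Gamma\{1+(1+\kappa)s\}/\Gamma(1+s)$. Comparing Mellin transforms, we get $1/A\overset d=G_1^\kappa B$ with $G_1\sim\mathsf{Ga}(1/2)$.

Let $N$ be a standard normal vector and $G_1,\dots,G_d$ be $\mathsf{Ga}(1/2)$ variables, independent of each other and of the $B_i$. The vector $Z$ with components $\sqrt2\,N_i(G_i^\kappa B_i)^{-1/2}$ then has characteristic function $\exp(-\|x\|_\alpha^\alpha)$.

Write $N=|N|U$ and $G_i=GD_i$, where $G=G_1+\dots+G_d$. The variables $|N|$, $U$, $G$ and $D$ are independent, and
$$Z=\sqrt2\,|N|\,G^{-\kappa/2}X.$$
By Lemma 1(a), the law of $\langle x,X\rangle$ depends only on $\|x\|_\alpha$.

(b) By Lemma 4,
$$h_{d/2}(1)-h_{d/2}(\kappa)\le h_1(1)-h_1(\kappa)\le h_1(2)-h_1(1+\kappa).$$
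So there is a positive random variable $Y$ with
$$\mathrm EY^s=\frac{\Gamma(1+2s)\,\Gamma(d/2+\kappa s)}{\Gamma\{1+(1+\kappa)s\}\,\Gamma(d/2+s)}.$$
The duplication formula for the Gamma function gives
$$\mathrm E(YD_1^\kappa B_1)^s=\frac{\Gamma(d/2)\,\Gamma(1+2s)}{\Gamma(1+s)\,\Gamma(d/2+s)}=\mathrm E(4D_1)^s.$$
The α-symmetric vector $2Y^{-1/2}X$ therefore has the same first margin as the vector (1). The characteristic function of that margin is the primitive of $\Phi_d(1)$. It thus belongs to $\Phi_d(\alpha)$, and so do all its scale mixtures. ∎

**Proof of Proposition 1.** Let $S$ and $S'$ be the cone vectors for $\alpha$ and $\alpha'$, and suppose that the inclusion holds. By Theorem 2, $S_1'\overset d=\langle\Xi,S\rangle$ for some $\Xi$ independent of $S$. We have $|S_1'|\le1$, and the support of $S$ contains every $\pm e_i$. Hence $\max_i|\Xi_i|\le1$ almost surely.

The function $m_k(\theta)$ of Appendix B increases with each $|\theta_i|$. By (B.1) and (B.2),
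$$\mathrm E(S_1')^{2k}\le m_k(1,\dots,1)\,\mathrm ES_1^{2k}=O\big(k^{-(d-1)/\alpha}\big).$$
But (B.1) holds for every exponent, so the left-hand side is of exact order $k^{-(d-1)/\alpha'}$. This contradicts $\alpha'>\alpha$. ∎
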